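\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Arboreal Galois groups on projective space]
{Arboreal Galois groups for almost all endomorphisms of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
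\subjclass[2020]{37P55, 11R32, 12E25, 37P30}

\begin{abstract}
Let $N,d\geq 2$. We prove an unconditional large image theorem for a density one
set of endomorphisms $f$ of $\PP^N$ of degree $d$ over $\QQ$.
For each such $f$, all but $O(B^{N+1/2}(\log B)^{2N+1})$ of the rational root
points of height at most $B$ have the following properties. Every iterated fiber
is irreducible, the arboreal Galois group contains the full product of alternating
groups at every level, and this group has the same Hausdorff dimension as the
iterated monodromy group of $f$. Moreover, for every rational root point,
irreducibility of all the fibers is decided at a level of size $O(\log\log B)$.
The proof uses one prime of bad reduction in place of an infinite sequence of
primitive prime divisors.
\end{abstract}

\maketitle

\section{Introduction}
Fix integers $N,d\geq 2$, and put $m:=d^N$. Let $f:\PP^N\to\PP^N$ be a morphism
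given by forms of degree $d$ over $\QQ$, and denote its $n$-th iterate by $f^n$.
If $\alpha\in\PP^N(\Qbar)$ is not a critical value of any iterate, then the fibers
$f^{-n}(\alpha)$ are the levels of an $m$-ary rooted tree $T_{m,\infty}$. The groups
\[ G_n(\alpha):=\Gal\big(\QQ(f^{-n}(\alpha))/\QQ(\alpha)\big) \]
act on its truncations $T_{m,n}$, and their inverse limit is the
\emph{arboreal Galois group} at the root point $\alpha$.
Taking the generic point of $\PP^N$ as the root gives the iterated monodromy
groups $G_n$, and specialization gives inclusions
\[ G_n(\alpha)\subseteq G_n\subseteq \Aut(T_{m,n}). \]
We call the fiber $f^{-n}(\alpha)$ \emph{irreducible} if it consists of $m^n$
distinct points, all conjugate over $\QQ(\alpha)$.

The central problem of the subject, going back to Odoni \cite{Odoni}, is to show
that $G_n(\alpha)$ stays close to $G_n$ as $n\to\infty$.
Hilbert's irreducibility theorem handles any single level. It cannot by itself
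handle all levels at once, as the examples of \cite{DK} show.

For maps of $\PP^1$, the monodromy groups are known to be large in many cases
\cite{Juul,KNR}, and there are special polynomials in every degree whose arboreal
group is the whole automorphism group of the tree \cite{BenJuu,Kadets,Looper,Specter}.
For a map that has not been specially constructed, the usual method asks for a
new ramified prime at each level. For instance, Benedetto, DeGroot, Ni, Seid, Wei,
and Winton \cite{BDN} determine the arboreal group of a cubic polynomial with
colliding critical points, given an infinite sequence of such primes. They note
that producing the sequence seems to require the $abc$-conjecture or Vojta's
conjecture. The finite index theorems of \cite{BriTuc} over number fields rely on
conjectures of that kind, and also assume eventual stability in the sense of \cite{JL}.

In higher dimension, the critical points form a hypersurface, and their orbits no
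longer give a recurrence for the iterated discriminants.
The results we know of in this setting concern abelian varieties \cite{Nienhaus},
abelian points in backward orbits \cite{JSX}, and the monodromy of general complex
endomorphisms \cite{Zhang}. Here we treat almost every endomorphism over $\QQ$,
with no unproved hypothesis.

\begin{defin}
\label{def:adm}
We say that $f$ is \emph{admissible} if $G_{m+2}=\Aut(T_{m,m+2})$, and $f$ has a
node at some prime $p$.
\end{defin}

A node is the most generic kind of bad reduction; see Definition~\ref{def:node}.
Having a node at $p$ depends only on the coefficients of $f$ modulo $p^2$.

\begin{thm}
\label{thm:main1}
Order the endomorphisms of $\PP^N$ of degree $d$ over $\QQ$ by the height of their
coefficient vectors. Then the admissible ones have density~$1$.
\end{thm}

Our main result is the following. We write $h$ for the logarithmic Weil height,
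so that the number of $\alpha\in\PP^N(\QQ)$ with $h(\alpha)\leq\log B$
is of order $B^{N+1}$.

\begin{thm}
\label{thm:main2}
Let $f$ be admissible.
\begin{enumerate}
\item There is a constant $C$ with the following property. If $\alpha\in\PP^N(\QQ)$,
and if $f^{-n}(\alpha)$ is irreducible for one $n\geq C+2\log_d(1+h(\alpha))$,
then $f^{-n}(\alpha)$ is irreducible for every $n$.
\item With $O(B^{N+1/2}(\log B)^{2N+1})$ exceptions, every $\alpha\in\PP^N(\QQ)$
with $h(\alpha)\leq\log B$ satisfies all of the following.
\begin{enumerate}
\item The fiber $f^{-n}(\alpha)$ is irreducible for every $n$.
\item The kernel of $G_n(\alpha)\to G_{n-1}(\alpha)$ contains $(A_m)^{m^{n-1}}$
for every $n\geq 1$.
\item $\displaystyle \lim_{n\to\infty} \frac{\log|G_n(\alpha)|}{\log|G_n|}=1$.
\item For every $b\in\PP^N(\QQ)$, the primes $\ell$ such that
$f^n(b)\equiv\alpha \pmod{\ell}$ for some $n\geq 1$ have density~$0$.
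\end{enumerate}
\end{enumerate}
\end{thm}

Statement~(c) says that the arboreal group has the same Hausdorff dimension as
the iterated monodromy group. We do not prove that it has finite index there.
By~(b), however, whatever is lost under specialization comes from relations among
signs of permutations.

The idea of the proof is as follows. If the Galois group above a point $x$ at a
high level is too small, then some fixed cover of $\PP^N$ has a $\QQ(x)$-rational
point over $x$. Each conjugate of $x$ thereby selects a sheet of the cover.
The product formula forces these selections to be nearly pairwise independent,
with an error that is a negative power of $[\QQ(x):\QQ]$.
On the other hand, a node makes a very large part of the tree rational over a
single finite extension of $\QQ_p$, and on that part certain sheets can never be
selected. This bias is too large to be absorbed by the error.

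The independence statement is a quantitative relative of Yuan's equidistribution
theorem \cite{Yuan}; see \cite{Yap} for another quantitative version. We prove it
directly with interpolation determinants. The bases of forms that we use are those
of Baker and Rumely \cite{BR} on $\PP^1$, and of Looper \cite{Looper2} in higher dimension.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and
defines nodes, and Section~\ref{sec:density} proves Theorem~\ref{thm:main1}.
In Section~\ref{sec:groups} we show that a group of tree automorphisms is large
once it is large for a few levels above each vertex.
Section~\ref{sec:tech} contains the local analysis at a node and two estimates
involving heights. We prove Theorem~\ref{thm:main2} in Section~\ref{sec:proof},
and we close with two examples in Section~\ref{sec:ex}.

\section{Preliminaries}
\label{sec:prelim}

The following notation is in force for the whole paper.
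\begin{tabbing}
\hspace{8mm} \= \hspace{18mm} \= \kill
\> $F$: \> a primitive tuple $(F_0,\ldots,F_N)$ of integer forms defining $f$ \\
\> $m$, $k$: \> the integers $m:=d^N$ and $k:=26N$; note that $m>N+1$ \\
\> $G_r$: \> the monodromy group of $f^r$ over $\QQ(\PP^N)$ \\
\> $\Gamma_r$: \> the normal subgroup of $G_r$ generated by its $3$-elements \\
\> $\|\cdot\|_v$: \> the maximum norm at the place $v$
\end{tabbing}
Here a $3$-element is one whose order is a power of $3$.
An automorphism of a tree is \emph{supported above} a vertex $v$ if it fixes
every vertex outside the subtree rooted at $v$.
For a subgroup $H\subseteq\Aut(T_{m,\infty})$, let $H_n$ be its image in
$\Aut(T_{m,n})$, and let $H_r(v)$ be the group that the stabilizer of $v$ induces
on the first $r$ levels above $v$. A preimage of a generic point is again generic.
Therefore, when $H=\varprojlim G_n$, each $H_r(v)$ is a copy of $G_r$.

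For $t\in\PP^N$, we write $F\wedge t=0$ for the system $t_iF_j=t_jF_i$.
It is equivalent to $N$ equations of degree $d$.
Bars denote reduction modulo a prime $p$.

\begin{defin}
\label{def:node}
We say that $f$ has a \emph{node} at a prime $p\nmid d$ if the following hold.
\begin{enumerate}
\item The forms $\bar F_i$ have exactly one common zero $q\in\PP^N(\Fbar_p)$.
If $Q\in\ZZ_p^{N+1}$ is a primitive lift of $q$, then $F(Q)/p$ and the partial
derivatives of $F$ at $Q$ together span $\FF_p^{N+1}$.
(By Euler's identity, the partial derivatives alone then span a hyperplane $\fh$.)
\item For every $t\in\PP^N(\Fbar_p)$, the scheme $\bar F\wedge t=0$ has length
at most $N+1$ at $q$.
\item Put $\Sigma_0:=\{q\}$ and $\Sigma_{i+1}:=\{x\neq q \mid \bar f(x)\in\Sigma_i\}$.
For $0\leq i<k$, the set $\Sigma_i$ has $(m-1)^i$ elements and is disjoint from $\fh$.
For $1\leq i<k$, the map $\bar f$ is \'etale at each point of $\Sigma_i$.
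\end{enumerate}
\end{defin}

The sets $\Sigma_i$, for $i\geq 0$, are pairwise disjoint, because $\bar f$ is
undefined at $q$.

\begin{lemma}
\label{lem:bezout}
Over any field of characteristic $0$, a hypersurface of degree $\delta$ contains at
most $\delta\, d^{(N-1)n}$ points of any fiber of $f^n$. In particular, if
$\delta<d^n$, it cannot contain a fiber with $m^n$ points.
\end{lemma}

\begin{proof}
Choose a line through the base point that does not lie in the image of the
hypersurface under $f^n$. Its preimage is cut out by $N-1$ forms of degree $d^n$
and meets the hypersurface in a finite set. Now apply B\'ezout's theorem.
\end{proof}

\section{Proving Theorem~\ref{thm:main1}}
\label{sec:density}

The theorem is the conjunction of the next two lemmas.

\begin{lemma}
\label{lem:generic}
For each $r\geq 1$, the maps $f$ with $G_r=\Aut(T_{m,r})$ have density~$1$.
\end{lemma}

\begin{proof}
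\textbf{Step 1}.
Let $\mathfrak{G}_j$ be the Galois group of $f^{-j}(t)$ when both $t$ and the
coefficients of $F$ are generic. We claim that $\mathfrak{G}_j$ contains a
transposition. It suffices to find one in a specialization with \'etale fiber.

Let $P\in\QQ[y]$ be monic of degree $d$, with $d-1$ distinct finite critical values.
Let $b_0,\ldots,b_{N-1}$ be indeterminates, and consider the endomorphism
\[ (x_1,\ldots,x_{N-1},y)\mapsto\Big(x_1^d,\ldots,x_{N-1}^d,\;
P(y)+b_0+\sum b_ix_i\Big) \]
with root point $(1,\ldots,1,t)$. Its $i$-th fiber is the union, over tuples $\xi$
of $d^i$-th roots of unity, of the solution sets of $P_{i,\xi}(y)=t$.
Here $P_{i,\xi}$ is a composition of $i$ polynomials of the form
$P+b_0+(\text{a term free of } b_0)$.

The branch points in $t$ are the values $P_{i,\xi}(\gamma)$ with $P'(\gamma)=0$.
Such a value is monic of degree $d^{i-1}$ in $b_0$, so it determines $i$.
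If $v\neq v'$ are monic of the same positive degree in $b_0$, then $P(v)-P(v')$
has positive degree in $b_0$. Removing the outer factors one at a time, we see that
the value also determines $P(\gamma)+\sum b_l\xi_l$, and hence $\gamma$ and $\xi$.
Thus the branch points are all distinct, and inertia at $P_{j,\xi}(\gamma)$
acts on level $j$ as a transposition.

\medskip
\textbf{Step 2}.
The tuples $(F,x,x',t)$ with $x\neq x'$ and $F(x)\wedge t=F(x')\wedge t=0$ form a
vector bundle over an irreducible variety. Hence $\mathfrak{G}_1$ is doubly
transitive, and Step~1 gives $\mathfrak{G}_1=S_m$.
It follows that $\mathfrak{G}_j$ is transitive on level $j-1$, and that each
stabilizer induces $S_m$ on the children of its vertex.
The conjugates of a transposition therefore generate $(S_m)^{m^{j-1}}$.
By induction, $\mathfrak{G}_j=\Aut(T_{m,j})$.

A change of coordinates moves the root to $\alpha_0=(1:0:\cdots:0)$. So the group at
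$\alpha_0$ is also full for generic $F$. By Hilbert's theorem,
$G_r(\alpha_0)=\Aut(T_{m,r})$ for all $f$ outside a thin set, and thin sets have
density $0$ \cite[Chapters 9 and 13]{Serre}. Finally, $G_r(\alpha_0)\subseteq G_r$.
\end{proof}

\begin{lemma}
\label{lem:nodes}
The maps $f$ having a node at some prime have density~$1$.
\end{lemma}

\begin{proof}
Let $\mathcal{V}$ be the affine space of tuples $F$ vanishing at $q=(1:0:\cdots:0)$.
We first check the geometric conditions of Definition~\ref{def:node} for a general
$F\in\mathcal{V}(\CC)$. The forms of degree $d$ vanishing at $q$ have the reduced
point $q$ as their base scheme. Hence a general $F$ has no other zero, and its
derivative at $q$ has rank $N$.

\medskip
\textbf{Step 1}.
Condition~(2) is open on $\mathcal{V}$, by semicontinuity of length and properness
of $\PP^N$, so one example suffices. In affine coordinates at $q$, take
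\[ F_0=s_1^2+\cdots+s_N^2, \qquad F_i=s_i-s_i^2 \quad (1\leq i\leq N). \]
If $t_0\neq 0$, the length is $1$. Suppose that $t_0=0$. Let
$c(w)=\sum_{l\geq1} c_lw^l$ be the inverse of $s-s^2$; its coefficients are the
Catalan numbers. The length is the order of vanishing of $F_0$ along the curve
$s_i=c(t_i\lambda)$, on which
\[ F_0=\sum_{l\geq 2} c_l\,(t_1^l+\cdots+t_N^l)\,\lambda^l .\]
By Vandermonde's determinant, the power sums with $2\leq l\leq N+1$ cannot all
vanish. Thus the length is at most $N+1$.

\medskip
\textbf{Step 2}.
Let $F$ satisfy the conditions checked so far. For $t\notin\fh$, the point $q$ is a
simple solution of $F\wedge t=0$. By B\'ezout's theorem, the rational map $f$ is
therefore dominant of degree $m-1$. Let $U$ be a dense open set of points $t\notin\fh$
over which $f$ is finite \'etale.

Choose $a\in U$, and a linear form $\lambda$ vanishing neither at $q$ nor anywhere on
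$f^{-1}(a)$. Choose a compact neighborhood $U_0\subseteq U$ of $a$ so small that
$\lambda$ has no zero on $f^{-1}(U_0)$. Every invertible matrix $M$ sufficiently close
to the rank one matrix $a\otimes\lambda$ maps $\{q\}\cup f^{-1}(U_0)$ into $U_0$.
For such $M$, the tuple $M^{-1}F$ satisfies condition~(3), since each of its sets
$\Sigma_i$ lies in $\{q\}\cup f^{-1}(U_0)$. These matrices are Zariski dense.
Hence the constructible condition~(3) holds on a dense open subset of $\mathcal{V}$.

\medskip
\textbf{Step 3}.
By spreading out, the geometric conditions hold for a proportion $1-O(1/p)$ of
$\mathcal{V}(\FF_p)$. The remaining condition $F(Q)/p\notin\fh$ holds for a
proportion $1-1/p$ of the lifts modulo $p^2$. Summing over $q\in\PP^N(\FF_p)$, we find
that a proportion $(1+o(1))/p$ of all tuples modulo $p^2$ have a node at $p$.
The Chinese remainder theorem and the divergence of $\sum 1/p$ finish the proof.
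\end{proof}

\section{Generating large groups from their local actions}
\label{sec:groups}

The first lemma uses the double commutator trick familiar from the theory of branch
groups. Compare \cite[Section~4]{BDN} and \cite{Juul,KNR}.

\begin{lemma}
\label{lem:layers}
Let $H\subseteq\Aut(T_{m,\infty})$ be a subgroup such that, for every vertex $v$,
the group $H_{m+2}(v)$ contains all the $3$-elements of $\Aut(T_{m,m+2})$. Then:
\begin{enumerate}
\item The kernel of $H_n\to H_{n-1}$ contains $(A_m)^{m^{n-1}}$ for all $n\geq1$.
\item If $v$ is at level $j$ and $r\geq 1$, then every $3$-element of $H_r(v)$,
extended by the identity elsewhere, belongs to $H_{j+r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1}.
Suppose that (1) holds up to level $n$. Then $H_n$ has $2$-power index in
$\Aut(T_{m,n})$, so it contains a Sylow $3$-subgroup. For $v$ at level $n-r$,
the automorphisms supported above $v$ form a subnormal subgroup of $\Aut(T_{m,n})$.
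Hence the group $R_v$ of elements of $H_n$ supported above $v$ contains a
Sylow $3$-subgroup of $\Aut(T_{m,r})$. Since $R_v$ is normal in $H_r(v)$, it contains
every $3$-element of $H_r(v)$. In particular, (1) implies (2).

\medskip
\textbf{Step 2}.
Statement~(1) holds by hypothesis for $n\leq m+2$. Assume it up to some level
$n\geq m+2$, and take $v$ at level $n-m-1$. By Step~1, some $\sigma\in H_n$ is
supported above $v$ and has order $3^m$ on the first $m$ levels above $v$.
Lift $\sigma$ to $H_{n+1}$, and let $\tau$ be the $m!$-th power of the lift.
Then $\tau$ is supported above $v$. Since $3^m\nmid m!$, it moves some vertex $w$
at level $n-1$.

Let $R$ be the group of elements of $H_{n+1}$ supported above $v$. It is a normal
subgroup of $H_{m+2}(v)$ containing $\tau$. If $a,b\in H_{m+2}(v)$ are supported
above $w$, then $\tau a\tau^{-1}$ commutes with both of them, and so
\[ [a^{-1},b]=\big[[\tau,a],b\big]\in R. \]
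Let $w_1,w_2,w_3$ be distinct children of $w$. We may take $a$ to consist of any given
transposition of the children of $w_1$, together with some transposition of the
children of $w_2$. Indeed, the commutator of the given transposition with a suitable
$3$-element supported above $w$ has this form. Choose $b$ similarly, with $w_3$ in place
of $w_2$. In this way, every $3$-cycle on the children of $w_1$ arises as $[a^{-1},b]$.
The hypothesis makes $H$ transitive on each level, and (1) follows at level $n+1$.
\end{proof}

If $f$ is admissible, then Lemma~\ref{lem:layers} applies to $\varprojlim G_n$.

\begin{lemma}
\label{lem:dim}
Let $f$ be admissible, and let $H\subseteq\varprojlim G_n$ satisfy the hypothesis of
Lemma~\ref{lem:layers}. Suppose that for each $r$, we have $H_r(v)\supseteq\Gamma_r$
for all $v$ of sufficiently high level. Then $\log|H_n|/\log|G_n|\to 1$.
\end{lemma}

\begin{proof}
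Let $K_r:=\ker(G_r\to G_{r-1})$, and let $\Pi\subseteq G_r$ be a Sylow
$3$-subgroup of $\Aut(T_{m,r})$. The quotient $K_r/(A_m)^{m^{r-1}}$ is a submodule $S$
of the permutation module over $\FF_2$ on level $r-1$.
The group $K_r/(K_r\cap\Gamma_r)$ is a quotient of $S$ on which $\Pi$ acts trivially.
As $|\Pi|$ is odd, the order of this quotient is at most $|S^{\Pi}|$.
Moreover, $\Pi$ has at most $(m-2)^{r-1}$ orbits on level $r-1$. Therefore
\begin{equation}
\label{eq:index}
[K_r:K_r\cap\Gamma_r]\leq 2^{(m-2)^{r-1}}.
\end{equation}
Now $K_n\subseteq (K_r)^{m^{n-r}}$. For large $n$, Lemma~\ref{lem:layers}(2) shows
that $H_n\cap K_n$ contains $(K_r\cap\Gamma_r)^{m^{n-r}}$. Thus
\[ \log_2[K_n:H_n\cap K_n]\leq m^{n-1}(1-2/m)^{r-1} \]
for large $n$. Since $r$ is arbitrary, $\log[G_n:H_n]=o(m^n)$.
On the other hand, $\log|G_n|\gg m^n$ by Lemma~\ref{lem:layers}(1).
\end{proof}

\section{Some local and global estimates}
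\label{sec:tech}

\subsection{Inverse branches at a node}
\label{ssec:branches}
From now on, $f$ has a node at $p$. We fix an embedding $\Qbar\subseteq\CC_p$, and
absolute values with no subscript are $p$-adic.
Let $D_q\subseteq\PP^N(\CC_p)$ be the residue class of $q$.
Fix a finite extension $E/\QQ_p$ that contains every extension of degree at most $m$,
and over whose residue field the points of $\Sigma_0,\ldots,\Sigma_{k-1}$ are rational.

Choose $\iota:\ZZ_p^N\to\ZZ_p^{N+1}$ with image complementary to $Q$. The linear map
\[ (s_0,s)\mapsto s_0F(Q)/p+DF(Q)\iota(s) \]
is invertible over $\ZZ_p$. Call its inverse $L=(L_0,\ldots,L_N)$, so that $\bar L_0$
defines $\fh$. Put $u_i:=L_i/L_0$ and $\rho:=p^{1/4}$, and define polydisks
\[ \DD:=\{\|u\|\leq 1\}\subseteq\DD^+:=\{\|u\|\leq\rho\}. \]
Thus $\DD$ consists of the points whose reduction is not in $\fh$, and
$D_q\subseteq\DD$. A \emph{branch of length} $n$ is an analytic map
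$\omega:\DD^+\to\PP^N$, defined over $E$, such that $f^n\circ\omega$ is the identity.

\begin{lemma}
\label{lem:local}
With the notation above:
\begin{enumerate}
\item Every point of $\PP^N(\CC_p)$ has a preimage in $D_q$ and a preimage outside $D_q$.
\item There is a branch $\beta:\DD^+\to D_q$ of length $1$, and the sets
$\beta^i(\DD^+)$ shrink to a fixed point $z_*\in\PP^N(\QQ_p)$.
\item Let $\lambda(x):=-\log\|F(X)\|$, where $X$ lifts $x$ and $\|X\|=1$.
Then $0\leq\lambda\leq\log p$. Moreover, $\lambda=0$ outside $D_q$, and
$\lambda=\log p$ on $\beta(\DD)$.
\item For each $n\geq1$, there is a set $\mathcal{W}_n$ of at least $m^{n(1-1/k)-1}$
branches of length $n$, whose images are pairwise disjoint subsets of $\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Statement (1)}:
The fiber over $z$ is the complete intersection $F\wedge z=0$. The number of its points
in $D_q$, with multiplicity, is the length of $\bar F\wedge\bar z=0$ at $q$.
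This length lies between $1$ and $N+1<m$.

\textbf{Statement (2)}:
Taylor's formula gives $L(F(Q+p\,\iota(s)))=p\big((1,s)+c(s)\big)$, where $c$ is a
polynomial map with $\|c(s)\|\leq p^{-1/2}$ for $\|s\|\leq\rho$. Hence $f$ sends
$Q+p\,\iota(s)$ to the point with $u=s+g(s)$, where $\|g(s)\|\leq p^{-1/4}$.
This is an analytic automorphism of the polydisk of radius $\rho$, and it preserves
the unit polydisk. Its inverse defines $\beta$. The image of $\beta$ lies in a
polydisk of radius $\rho/p$, so $\beta$ is a contraction.

\textbf{Statement (3)}:
For $\|s\|<1$ we have $L(F(Q+\iota(s)))=(p,s)+O(\|s\|^2)$, which has norm
$\max(|p|,\|s\|)$. Outside $D_q$, the reduction of $F(X)$ is nonzero.

\textbf{Statement (4)}:
For $0\leq i<k$ and $x\in\Sigma_i$, the map $f^i$ is an isomorphism over $E$ from the
residue class of $x$ onto $D_q$. Composing its inverse with $\beta$ gives a branch
of length $i+1$ with image in that residue class, and hence in $\DD$.
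Let $\mathcal{W}_n$ consist of the words of total length $n$ in these branches.
The branches are injective and land in distinct residue classes, so distinct words
of the same length have disjoint images. For $1\leq n\leq k$, the recursion
$|\mathcal{W}_n|=\sum_{i<n}(m-1)^i|\mathcal{W}_{n-i-1}|$, with $|\mathcal{W}_0|=1$,
gives $|\mathcal{W}_n|=m^{n-1}$. Concatenation then gives
$|\mathcal{W}_n|\geq m^{n-\lceil n/k\rceil}$ for all $n$.
\end{proof}

Thus a large part of the tree is $E$-rational. The next lemma finds a place where
this rationality fails.

\begin{lemma}
\label{lem:nonsplit}
Let $\calZ$ be a hypersurface containing the branch locus of $f$.
Then there is a point $y\in\PP^N(E)\smallsetminus\calZ$ such that some preimage of $y$
is not $E$-rational, and every neighborhood of $y$ contains the image of a branch.
\end{lemma}

\begin{proof}
Let $l$ be the number of points of $\PP^N$ over the residue field of $E$, and put
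$\calZ':=\bigcup_{0\leq i\leq l}f^i(\calZ)$. The points $\beta\omega(z_*)$, for
$\omega\in\mathcal{W}_{n-1}$, are distinct elements of $f^{-n}(z_*)$.
Since $k>N$, Lemmas~\ref{lem:bezout} and~\ref{lem:local}(4) show that for large $n$,
one of them, say $z_0=\beta\omega(z_*)$, is not in $\calZ'$.

Choose successive preimages $z_1,\ldots,z_l$ of $z_0$ outside $D_q$. The reduction of
$z_i$ lies in $\Sigma_i$, so the $l+1$ reductions are distinct.
Hence for some $i$, the point $y:=z_i$ is $E$-rational and $z_{i+1}$ is not.
None of the $z_j$ is in $\calZ$, so $f^i$ has a local inverse over $E$ sending $z_0$
to $y$. Composing this inverse with $\beta\omega\beta^j$ for large $j$ gives the
required branches.
\end{proof}

\subsection{Heights and determinants}
For a vector $\mathbf{x}$ of algebraic numbers, we write $h_1(\mathbf{x})$ for the
height of the projective point $(1:\mathbf{x})$.

\begin{lemma}
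\label{lem:basis}
There is a constant $C$ such that for each $\delta\geq 2$, the forms of degree $\delta$
over $\QQ$ have a basis $(P_a)$ with the following property.
Let $A\in\ZZ^{N+1}$ be a primitive lift of $\alpha$, and suppose that $F^n(Z)=A$,
where $d^n\geq\delta$. Then
\[ |P_a(Z)|\leq\delta^C \quad\text{and}\quad
h_1\big((P_a(Z))_a\big)\leq C\log\delta+\delta d^{-n}h(\alpha). \]
\end{lemma}

\begin{proof}
By the Nullstellensatz, $\QQ[X_0,\ldots,X_N]$ is generated as a module over
$\QQ[F_0,\ldots,F_N]$ by monomials of degree at most some $e_0$. By induction,
the forms of degree $\delta$ are spanned by products $\prod_{i\leq\log_d\delta}M_i(F^i)$,
where the $M_i$ are monomials of degree at most $e_0$ and $\sum d^i\deg M_i=\delta$.
Choose the basis among these products.

There are constants $c_v\geq0$, almost all zero, such that
$|\log\|F(X)\|_v-d\log\|X\|_v|\leq c_v$. Hence
$\log\|F^i(Z)\|_v\leq d^{i-n}\log\|A\|_v+c_v$ for $i\leq n$, at every place above $v$.
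It follows that
\[ \log|P_a(Z)|_v\leq e_0(1+\log_d\delta)\,c_v+\delta d^{-n}\log\|A\|_v, \]
which gives both claims.
\end{proof}

\begin{lemma}
\label{lem:det}
Let $\mathbf{x}\in\Qbar^M$ be a vector whose Galois conjugates span $\Qbar^M$.
Let $U\subseteq\CC_p^M$ be a subspace, and let $T>0$. Then the proportion $\pi$ of
conjugates of $\mathbf{x}$ lying within distance $\exp(-T)$ of $U$ satisfies
\[ \pi\leq\frac{\dim U}{M}+\frac{h_1(\mathbf{x})+\log M}{T}. \]
\end{lemma}

\begin{proof}
Choose linearly independent conjugates $\mathbf{x}_1,\ldots,\mathbf{x}_M$.
Given $\sigma\in\Gal(\Qbar/\QQ)$, suppose that $l$ of the vectors $\sigma\mathbf{x}_i$
are within $\exp(-T)$ of $U$. Write each of these as an element of $U$ plus an error,
and expand the determinant. Terms having more than $\dim U$ rows in $U$ vanish, so
\[ |\det(\sigma\mathbf{x}_i)|\leq \exp\big(-T(l-\dim U)\big)
\prod_i\max(1,\|\sigma\mathbf{x}_i\|). \]
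The average of $l$ over $\sigma$ is $M\pi$. Using the trivial bounds at the other
places, the product formula yields
$T(M\pi-\dim U)\leq Mh_1(\mathbf{x})+\log M!$.
\end{proof}

\section{Proving Theorem~\ref{thm:main2}}
\label{sec:proof}

\subsection{The high levels of the tree}

\begin{prop}
\label{prop:key}
Let $f$ be admissible, and let $r\geq1$. There is a constant $C_r$ with the following
property. Let $\alpha\in\PP^N(\QQ)$, let $n\geq C_r+2\log_d(1+h(\alpha))$, and suppose
that $f^{-n}(\alpha)$ is irreducible. Then $f^{-(n+1)}(\alpha)$ is irreducible, and
$G_r(x)\supseteq\Gamma_r$ for each of its points $x$.
\end{prop}

\begin{proof}
Throughout, $C$ and all implied constants depend only on $f$, $p$, and $r$.
We may assume that $n$ is large and that $h(\alpha)\leq d^{n/2}$.
Write $G:=G_{r+1}$ and $\Gamma:=\Gamma_{r+1}$.

\medskip
\textbf{Step 1}.
We begin by setting up the covers. Use affine coordinates on $X_0\neq0$.
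For each subgroup $H\subseteq G$, choose a generator of its fixed field whose minimal
polynomial $\Phi_H(x,Y)\in\QQ[x][Y]$ is monic in $Y$. The roots of $\Phi_H$ are indexed
by $G/H$. Let $\calZ$ be a hypersurface over $\QQ$ containing $X_0=0$, the branch locus
of $f^{r+1}$, and the zeros of the discriminants of all the $\Phi_H$.

Take $y$ as in Lemma~\ref{lem:nonsplit}. Near $y$, the inverse branches of $f^{r+1}$
and the roots $\eta_a$ of each $\Phi_H$ are convergent power series over a finite
extension of $E$. The action on their coefficients defines a homomorphism
$\Gal(\overline E/E)\to G$. By the choice of $y$, its image contains an element $\tau$
that acts nontrivially on the first level. Fix a branch $\theta$, of length $s$, whose
image lies in a closed polydisk about $y$ that avoids $\calZ$ and on which all these
series converge. The values of the $\eta_a$ at any point of this polydisk are distinct.
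Hence, for $a\in G/H$ and $x\in\theta(\DD^+)$,
\begin{equation}
\label{eq:forced}
x\in\PP^N(E) \text{ and } \eta_a(x)\in E \quad\Longrightarrow\quad \tau a=a.
\end{equation}

By irreducibility and Lemma~\ref{lem:bezout}, the fiber $f^{-n}(\alpha)$ is disjoint
from $\calZ$. Let $H:=G_{r+1}(x)\subseteq G$ for one of its points $x$.
Then $\Phi_H(x,Y)$ has a root in $\QQ(x)$. Taking conjugates, we obtain a root
$\eta(x)\in\QQ(x)$ for every $x\in f^{-n}(\alpha)$, equivariantly under $\Gal(\Qbar/\QQ)$.
We claim that
\begin{equation}
\label{eq:claim}
\text{$\tau$ fixes some $\Gamma$-orbit in $G/H$ pointwise.}
\end{equation}
Steps~3--6 prove this claim. First we show that it suffices.

\medskip
\textbf{Step 2}.
Assume \eqref{eq:claim}. After conjugating $H$, we have $\nu^{-1}\tau\nu\in H$ for
all $\nu\in\Gamma$. On the first level, these elements generate a nontrivial group
normalized by the primitive group $A_m$, and hence a transitive group.
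So $f^{-(n+1)}(\alpha)$ is irreducible.

Let $w$ be a vertex of the first level that $\tau$ moves. By Lemma~\ref{lem:layers}(2),
any element of $\Gamma_r$ is induced above $w$ by some $\nu\in\Gamma$ supported above
$w$. The element $(\tau^{-1}\nu^{-1}\tau)\nu$ of $H$ fixes $w$ and agrees with $\nu$
above $w$. Thus $G_r(w)\supseteq\Gamma_r$, and the same holds at all conjugates of $w$.

\medskip
\textbf{Step 3}.
Put
\[ j:=\Big\lfloor\frac{n}{25N}\Big\rfloor, \quad \Lambda:=m^j, \quad
\Omega:=f^{-(n-j)}(\alpha), \quad D:=|\Omega|=m^{n-j}. \]
Then $n\ll\Lambda$ and $\Lambda^{12}\leq d^{n/2}$.
For $z\in\Omega$, let $Z$ denote a lift with $F^{n-j}(Z)=A$, where $A$ is as in
Lemma~\ref{lem:basis}. This lift is unique up to a root of unity.
For $\delta\leq 3\Lambda^{10}$ we have $\delta d^{j-n}h(\alpha)\ll1$, so
Lemma~\ref{lem:basis} gives
\begin{equation}
\label{eq:rows}
|P_a(Z)|\leq\exp(Cn) \quad\text{and}\quad h_1\big((P_a(Z))_a\big)\leq Cn.
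\end{equation}

In this step we choose a subset $\Delta\subseteq\Omega$ and bound the approximate rank
of forms restricted to it. We have
\[ \log\|Z\|=\sum_{0\leq i<n-j}d^{-i-1}\lambda(f^i(z))\in[0,\log p]. \]
Let $\psi(z):=\log|L_0(Z)|$, which equals $\log\|Z\|$ on $D_q$.
By Lemma~\ref{lem:local}(3), we have $\psi\leq d^{-1}\log p$ outside $D_q$, and
$\psi\geq(d^{-1}+d^{-2})\log p$ on $\beta^2(\DD)$.
Divide the interval between these two numbers into $\Lambda$ equal parts.
One part, say $(\kappa',\kappa)$, contains $\psi(z)$ for at most $D/\Lambda$ points $z$. Set
\[ \Delta:=\{z\in\Omega\mid\psi(z)\geq\kappa\} \quad\text{and}\quad \mu:=|\Delta|/D. \]
Then $\Omega\cap\beta^2(\DD)\subseteq\Delta\subseteq D_q$.

Let $V$ be the space of forms of degree $\Lambda^{10}+\Lambda^6$ over $\CC_p$.
By Lemma~\ref{lem:bezout}, $\|P\|_\Omega:=\max_{z\in\Omega}|P(Z)|$ is a norm on $V$.
Define the seminorm $\|P\|_\Delta$ in the same way. The Smith normal form of the
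restriction map $V\to\CC_p^\Delta$ provides an orthonormal basis $(E_i)$ of $V$ such that
$\|\sum c_iE_i\|_\Delta=\max|c_i|\,\|E_i\|_\Delta$. Number it so that
\[ \|E_i\|_\Delta\geq\exp(-\Lambda^7) \quad\text{if and only if}\quad i\leq b. \]
Let $M$ be the dimension of the space of forms of degree $\Lambda^{10}$. We claim that
\begin{equation}
\label{eq:rank}
b\leq(\mu+C/\Lambda)M.
\end{equation}

Indeed, let $P$ lie in the span of $E_1,\ldots,E_b$, and put $P':=L_0^{\Lambda^9}P$.
Then $\|P'\|_\Omega\geq\exp(\kappa\Lambda^9-\Lambda^7)\|P\|_\Omega$. Hence, whenever
$\psi(z)\leq\kappa'$,
\[ |P'(Z)|\leq\exp\big(\Lambda^7-(\kappa-\kappa')\Lambda^9\big)\|P'\|_\Omega. \]
Let $(P'_a)$ be the basis of Lemma~\ref{lem:basis} in degree
$\Lambda^{10}+\Lambda^9+\Lambda^6$. It has $M'=(1+O(1/\Lambda))M$ elements.
Since $\kappa-\kappa'\gg1/\Lambda$, it follows from \eqref{eq:rows} that $|P'(Z)|$ is at
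most $\exp(-\Lambda^5)$ times the largest coefficient of $P'$ in this basis.
Equivalently, the vector $(P'_a(Z))_a$ is within $\exp(-\Lambda^5)$ of the annihilator
of all these forms $P'$, which is a subspace of codimension $b$.
This holds for a proportion at least $1-\mu-1/\Lambda$ of the Galois orbit $\Omega$.
The conjugates of the vector span, by Lemma~\ref{lem:bezout}. So Lemma~\ref{lem:det} gives
\[ 1-\mu-1/\Lambda\leq1-b/M'+Cn/\Lambda^5, \]
proving \eqref{eq:rank}.

\medskip
\textbf{Step 4}.
Let $\mathcal{P}$ be the variety of pairs $(x,x')$ of points outside $\calZ$ such that
$f^j$ is \'etale at both and $f^j(x)=f^j(x')$. Let $W\to\mathcal{P}$ be the finite
\'etale cover given by $\Phi_H(x,Y)=\Phi_H(x',Y')=0$. Both varieties are \'etale over
$\PP^N$ via $z=f^j(x)$. Components always mean irreducible components over $\QQ$.

Let $\mathcal{T}:=\{\theta\omega\mid\omega\in\mathcal{W}_{j-s}\}$, a set of branches
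of length $j$ with disjoint images. For $t,t'\in\mathcal{T}$ and $a,a'\in G/H$,
call the analytic map
\[ \DD^+\to W, \qquad z\mapsto\big(t(z),\,t'(z),\,\eta_a(t(z)),\,\eta_{a'}(t'(z))\big) \]
a \emph{sheet}. Each sheet lies in a single component of $W$.

Each pair $x,x'\in f^{-n}(\alpha)$ with $f^j(x)=f^j(x')$ gives a point
$w=(x,x',\eta(x),\eta(x'))$ of $W$. Let $\calO$ be the Galois orbit of such a point,
let $W_\calO$ be the component containing it, and let $R=R_\calO\ll\Lambda^2$ be the
degree of $W_\calO$ over $\PP^N$. We claim that for every sheet $\sigma$,
\begin{equation}
\label{eq:sheet}
|\calO\cap\sigma(\Delta)|\leq(\mu+\varepsilon)\frac{|\calO|}{R_\calO},
\qquad\text{where } \varepsilon=C/\Lambda.
\end{equation}

Choose monomials $g_1,\ldots,g_R$ of degree less than $R$ in the coordinates of
$(x,x',Y,Y')$ that form a basis of $\QQ(W_\calO)$ over $\QQ(z)$.
With $(P_i)$ the basis of Lemma~\ref{lem:basis} in degree $\Lambda^{10}$, put
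\[ \mathbf{x}:=\big(P_i(Z)\,g_l(w)\big)_{i,l}\in\Qbar^{MR}. \]
We have $h(x)\leq d^{-n}h(\alpha)+C$, so the coordinates of $w$ have bounded height.
Thus $h_1(\mathbf{x})\ll\Lambda^2$.

Next, the conjugates of $\mathbf{x}$ span $\Qbar^{MR}$. Otherwise they satisfy a linear
relation over $\QQ$. This relation is a polynomial of degree $O(\Lambda^{10})$ in the
affine coordinates of $(z,x,x',Y,Y')$, vanishing on $\calO$ but not on $W_\calO$.
(No point of $\Omega$ lies on $X_0=0$, by Lemma~\ref{lem:bezout}.)
In these coordinates, $W$ is an open subset of a variety defined by $2N$ equations of
degree at most $d^j+1$ and two of bounded degree. Hence the closure of $W_\calO$ has
degree $O(\Lambda^2)$. By B\'ezout's theorem and projection, $\Omega$ lies on a
hypersurface of degree $O(\Lambda^{12})$, contradicting Lemma~\ref{lem:bezout}.

Each $g_l\circ\sigma$ is a power series in $u$, bounded by $C^R$ on $\DD^+$.
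Truncate it at degree $\Lambda^6$. On $\DD$ we then have
\[ \big|g_l\circ\sigma-S_l/L_0^{\Lambda^6}\big|\leq C^R\rho^{-\Lambda^6}, \]
where $S_l$ is a form of degree $\Lambda^6$ with coefficients bounded by $C^R$.
The forms $P_iS_l$ lie in $V$, and $\|P_iS_l\|_\Omega\leq\exp(C\Lambda^6)$.
Write $P_iS_l=\sum_\nu c_{il\nu}E_\nu$, and note that $|L_0(Z)|\geq1$ on $\Delta$.
For any conjugate of $\mathbf{x}$ whose point $w$ lies in $\sigma(\Delta)$, we obtain
\[ \Big|P_i(Z)g_l(w)-L_0(Z)^{-\Lambda^6}\sum_{\nu\leq b}c_{il\nu}E_\nu(Z)\Big|
\leq\exp(-\Lambda^5). \]
All such conjugates are therefore within $\exp(-\Lambda^5)$ of the span of the $b$
vectors $(c_{il\nu})_{i,l}$. By Lemma~\ref{lem:det}, their proportion is at most
$b/(MR)+C/\Lambda^3$. Together with \eqref{eq:rank} and $R\ll\Lambda^2$,
this proves \eqref{eq:sheet}.

\medskip
\textbf{Step 5}.
For $t\in\mathcal{T}$ and $z\in\Delta$, define $a(t,z)\in G/H$ by
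$\eta(t(z))=\eta_{a(t,z)}(t(z))$. Let $\varphi:G/H\to[-1,1]$ be a function with sum zero
on every $\Gamma$-orbit. We claim that for $t\neq t'$,
\begin{equation}
\label{eq:corr}
\Big|\sum_{z\in\Delta}\varphi(a(t,z))\,\varphi(a(t',z))\Big|\leq\varepsilon D.
\end{equation}

Let $\mathcal{P}_0$ be the component of $\mathcal{P}$ containing the image of $(t,t')$,
and let $R_0$ be its degree over $\PP^N$. The orbits $\calO$ lying over $\mathcal{P}_0$
have total size $DR_0$. For each of them, exactly $R_\calO/R_0$ of the sheets
$\sigma=(t,t',a,a')$ lie in $W_\calO$.
Sum \eqref{eq:sheet} over all these pairs $(\calO,\sigma)$. The right sides add up to
$(\mu+\varepsilon)D$. The left sides add up to exactly $\mu D$, since each $z\in\Delta$
is counted once. Thus, replacing every left side by the corresponding right side
changes the sum in \eqref{eq:corr} by at most $\varepsilon D$.

It remains to see that for each component of $W$, the sum of $\varphi(a)\varphi(a')$
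over its sheets $(t,t',a,a')$ is zero. The components of $W$ correspond to the orbits of
$G_{j+r+1}$ on the generic fiber. By Lemma~\ref{lem:layers}(2), this group contains a
copy of $\Gamma$ supported above the vertex $t$. That copy fixes $t'$ and everything
above it. So the set of pairs $(a,a')$ belonging to a given component is stable under
$\Gamma\times\{1\}$, and the sum vanishes.

\medskip
\textbf{Step 6}.
Put $S_\varphi(z):=|\mathcal{T}|^{-1}\sum_{t\in\mathcal{T}}\varphi(a(t,z))$.
By \eqref{eq:corr} and Lemma~\ref{lem:local}(4),
\begin{equation}
\label{eq:var}
\frac1D\sum_{z\in\Delta}S_\varphi(z)^2\leq\frac{1}{|\mathcal{T}|}+\varepsilon
\ll m^{-j(1-1/k)}.
\end{equation}
Suppose that \eqref{eq:claim} fails. For each $a\in G/H$ fixed by $\tau$, choose
$a^*\in\Gamma a$ not fixed by $\tau$, and let $\varphi_a:=\mathbf{1}_a-\mathbf{1}_{a^*}$.
Let $z\in\Delta$ be $E$-rational. Then so are all the $t(z)$ and $\eta(t(z))$, and
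\eqref{eq:forced} shows that $\tau$ fixes every $a(t,z)$. Hence
$S_{\varphi_a}(z)\geq1/|G|$ for some $a$. By \eqref{eq:var}, the set $\Delta$ has
$O(Dm^{-j(1-1/k)})$ points rational over $E$.

On the other hand, $\alpha$ has a preimage $z_1\in D_q$, by Lemma~\ref{lem:local}(1).
It has degree at most $m$ over $\QQ_p$, so it is $E$-rational. The points
$\beta^2\omega(z_1)$, for $\omega\in\mathcal{W}_{n-j-3}$, are distinct $E$-rational
points of $\Delta$, and their number is $\gg Dm^{-(n-j)/k}$.
Comparing the two bounds gives $j\leq n/k+O(1)$. As $k=26N$, this is false for large $n$.
Thus \eqref{eq:claim} holds.
\end{proof}

\subsection{The low levels, and the end of the proof}
We use the large sieve in the following form \cite[Chapter~12]{Serre}.
If a set of integer vectors in $[-B,B]^{N+1}$ omits a proportion $\omega_\ell$ of the
residue classes modulo $\ell$, for each prime $\ell\leq\sqrt B$, then it has
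$O(B^{N+1}/\sum\omega_\ell)$ elements.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Irreducibility at one level implies it at all lower levels. So statement~(1) follows
from Proposition~\ref{prop:key} by induction. We turn to statement~(2).

\medskip
\textbf{Step 1}.
Let $r:=m+2$ and $n_0:=\lceil C_r+2\log_d(1+\log B)\rceil$.
Over a dense open set $U\subseteq\PP^N$, the Galois closure of $f^r$ is a finite
\'etale $G_r$-cover. We spread it out over all but finitely many primes.
Fix a conjugacy class $c$ of $G_r$. By the Chebotarev and Lang--Weil theorems, there is a
set of primes $\ell$ of positive density for which $\gg\ell^N$ points of $U(\FF_\ell)$
have Frobenius class $c$.

Fix $0\leq n\leq n_0$. The map $f^n$ fails to be \'etale at $O(d^n\ell^{N-1})$ points of
$\PP^N(\FF_\ell)$. Since $d^n\ll(\log B)^2$, we may discard these points when
$\ell\geq B^{1/4}$. The images under $f^n$ of the remaining points of class $c$ make up
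a proportion $\gg m^{-n}$ of $\PP^N(\FF_\ell)$.
By the large sieve, all but $O(m^nB^{N+1/2}\log B)$ of the points $\alpha$ reduce to
one of these images for some $\ell$. For those $\alpha$, Hensel's lemma provides a point
$x\in f^{-n}(\alpha)\cap U$ such that $G_r(x)$ meets $c$.

Summing over $c$ and $n\leq n_0$, we have excluded $O(B^{N+1/2}(\log B)^{2N+1})$ points.
Let $\alpha$ be any of the others.

\medskip
\textbf{Step 2}.
Suppose that $n\leq n_0$ and that $f^{-n}(\alpha)$ is irreducible, as it is for $n=0$.
The groups $G_r(x)$, for $x$ in this fiber, are conjugate in $G_r$. So by Step~1,
each of them meets every conjugacy class. By Jordan's lemma they equal $G_r$, and in
particular $f^{-(n+1)}(\alpha)$ is irreducible.
From level $n_0$ onward, Proposition~\ref{prop:key} continues the induction.
This proves~(a), and it shows that $G_{m+2}(x)\supseteq\Gamma_{m+2}$ at every vertex $x$.

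Since $G_{m+2}=\Aut(T_{m,m+2})$, Lemma~\ref{lem:layers} now gives~(b).
Applying Proposition~\ref{prop:key} for every $r$, and then Lemma~\ref{lem:dim}, gives~(c).

\medskip
\textbf{Step 3}.
For (d) we follow the martingale method of Jones \cite{Jones}.
Let $Y_n$ be the number of vertices at level $n$ fixed by a Haar random element of
$\varprojlim G_n(\alpha)$. Condition on its class in $G_{n+1}(\alpha)$ modulo
$(A_m)^{m^n}$. By~(b), its actions on the children of the $Y_n$ fixed vertices are then
independent, and each is uniform on a coset of $A_m$.
On either coset, the number of fixed points has mean $1$, and it is nonconstant
because $m\geq4$.

Hence $(Y_n)$ is a martingale with nonnegative integer values, and so it is almost
surely eventually constant. Whenever $Y_n\geq1$, the conditional probability that
$Y_{n+1}\neq Y_n$ is at least $2/m!$. The eventual value is therefore almost surely $0$,
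and $\mathrm{Prob}(Y_n\geq1)\to0$.

By (a), we have $f^i(b)\neq\alpha$ for all $i\geq1$. Thus, for fixed $n$, all but finitely
many of the primes $\ell$ in (d) have the property that $\alpha$ has an $n$-th preimage
over $\FF_\ell$. By Chebotarev's theorem, their upper density is at most
$\mathrm{Prob}(Y_n\geq1)$. Letting $n\to\infty$ proves~(d).
\end{proof}

\section{Examples}
\label{sec:ex}

\begin{example}
Suppose that $f$ is admissible and that $G_r=\Aut(T_{m,r})$. For any fixed $r$, this
holds for a density one set of maps, by Lemmas~\ref{lem:generic} and~\ref{lem:nodes}.
For $n\geq r$, Lemma~\ref{lem:layers}(2) and inequality~\eqref{eq:index} bound the index
of $\ker(G_n\to G_{n-1})$ in $(S_m)^{m^{n-1}}$ by $2^{m^{n-r}(m-2)^{r-1}}$.
Hence every root point satisfying Theorem~\ref{thm:main2}(2) has
\[ \liminf_{n\to\infty}\frac{\log|G_n(\alpha)|}{\log|\Aut(T_{m,n})|}
\geq1-\Big(1-\frac2m\Big)^{r-1}. \]
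Thus for each $\epsilon>0$, almost every $f$ has arboreal groups of Hausdorff dimension
greater than $1-\epsilon$ in the full automorphism group of the tree, at almost every
root point.
\end{example}

\begin{example}
If $\alpha=f(b)$ with $b\in\PP^N(\QQ)$, then already the first fiber over $\alpha$ is
reducible. There are $\gg B^{(N+1)/d}$ such points with $h(\alpha)\leq\log B$.
So the exceptional set in Theorem~\ref{thm:main2}(2) does grow like a positive power
of $B$, although we do not know its exact order.
\end{example}

\end{document}
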